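\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\ind}{\mathbf 1}
\title[Isomorphism of symmetric subspaces of $L_p$]{Maximal complexity of the isomorphism relation between symmetric subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that isomorphism between subspaces of $L_p(0,1)$, $1\leq p<2$, is a complete analytic equivalence relation, even when it is restricted to subspaces with a symmetric basis. This determines a complexity (see Question~\ref{question}) for which Ferenczi and Galego had obtained a Borel lower bound. We also show that, for every separable Banach space $Y$ not isomorphic to a Hilbert space, isomorphism is complete either between the subspaces or between the quotients of $L_2(0,1;Y)$.
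\end{abstract}
\maketitle

\section{Introduction}

Let $Z$ be a separable Banach space, and let $\SB(Z)$ be the set of its closed linear subspaces. The sets $\{F:F\cap O\neq\emptyset\}$, where $O\subset Z$ is open, generate a standard Borel structure on $\SB(Z)$, in which isomorphism is an analytic equivalence relation (see \cite{Bossard}). A relation $R$ on a standard Borel space is Borel reducible to a relation $R'$ on another such space if there is a Borel mapping $f$ for which $x\,R\,y$ is equivalent to $f(x)\,R'\,f(y)$. An analytic equivalence relation is called complete if every analytic equivalence relation is Borel reducible to it.

All Banach spaces in this paper are real, and $L_p$ stands for $L_p(0,1)$. The symbols $X\emb Y$ and $X\simeq Y$ mean that $X$ is isomorphic to a subspace of $Y$ and to $Y$ itself, respectively. A basis is $1$-symmetric if all permutations and changes of signs of its vectors define isometries. We put $\omega=\{0,1,2,\ldots\}$. A quasi-order is a reflexive and transitive relation.

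Ferenczi, Louveau and Rosendal \cite{FLR} proved that isomorphism of separable Banach spaces is complete. Their proof uses spaces built for the purpose, by interpolation from sums over trees. The study of the complexity of isomorphism inside a given space $Z$ was undertaken in \cite{FR}. Cuellar Carrera \cite{CC} showed that the relation $E_0$ of eventual equality of binary sequences is reducible to isomorphism on $\SB(Z)$ unless $Z$ has type $2-\varepsilon$ and cotype $2+\varepsilon$ for all $\varepsilon>0$. For $Z=L_p$, $1\leq p<2$, the strongest reduction known to us is due to Ferenczi and Galego \cite{FG}, who reduced the product of the complete $K_\sigma$ equivalence relation with equality of countable sets of reals. All these lower bounds are Borel relations, and the following question is left open by \cite{FG,FLR}.

\begin{quest}\label{question}
Let $1\leq p<2$. What is the complexity of isomorphism between subspaces of $L_p$? Is this relation complete?
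\end{quest}

We answer Question~\ref{question} in full, and we do so using only subspaces with a symmetric basis.

\begin{theorem}\label{thm:main}
Let $1\leq p<2$, and let $R$ be an analytic quasi-order on $2^\omega$. There exists a Borel mapping $x\mapsto E_x$ from $2^\omega$ into $\SB(L_p)$ such that every $E_x$ is uniformly convex and has a $1$-symmetric basis, and
\begin{enumerate}
\item[(i)] if $x\,R\,y$, then $E_x$ is isomorphic to a complemented subspace of $E_y$;
\item[(ii)] if $x\,R\,y$ and $y\,R\,x$, then $E_x\simeq E_y$;
\item[(iii)] if $E_x$ admits a bi-Lipschitz embedding into $E_y$, then $x\,R\,y$.
\end{enumerate}
In particular, isomorphism, Lipschitz isomorphism, bi-embeddability and complemented bi-embeddability are complete analytic equivalence relations on $\SB(L_p)$.
\end{theorem}

Thus classifying the symmetric sequence spaces contained in $L_p$ is as hard as classifying all separable Banach spaces. The same is true of rearrangement invariant function spaces on $(0,1)$, see Corollary~\ref{cor:continuous}.

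Our main tool is the symmetrization procedure of Gao and Huang \cite[Theorem~1.3]{GH}, who introduced it to answer a question on operator ideals. They take independent copies of a vector-valued random variable whose values are assumed with lacunary probabilities. The copies form a symmetric sequence, and sums of suitable numbers of copies recover the individual values. This extends a construction of Maurey and Schechtman \cite{MS}; related embedding theorems are in \cite{Davis,Lindenstrauss,Szankowski}.

In \cite{GH} the symmetrization of $X$ lies in $L_p(0,1;X)$. For a nonzero subspace $X$ of $L_p$, this space contains $L_p$ and therefore cannot tell one $X$ from another. We carry out the procedure with the two norms in the opposite order. If $X$ has a $1$-unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$, we regard $X$ as a lattice of functions on $\Gamma$ and denote by $X(L_q)$ the space of families $w=(w(\gamma))_{\gamma\in\Gamma}$ in $L_q$ with $(\norm{w(\gamma)}_q)_\gamma\in X$, normed in the natural way. We say that $X$ is $q$-concave with constant one if
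\[
 \Big(\sum_i\norm{a_i}_X^q\Big)^{1/q}\leq\Big\|\Big(\sum_i|a_i|^q\Big)^{1/q}\Big\|_X
\]
for all finite families $(a_i)$ in $X$.

\begin{theorem}\label{thm:symm}
Let $1<q<2$, and let $X$ be a Banach space with a $1$-unconditional basis which is $q$-concave with constant one. There exists a Banach space $E$ with a $1$-symmetric basis such that
\begin{enumerate}
\item[(i)] $E$ is isometric to a subspace of $X(L_q)$;
\item[(ii)] every Banach space with an unconditional basis which embeds into $X(L_q)$ is isomorphic to a complemented subspace of $E$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:symm} converts bi-embeddability into isomorphism. We then use the lacunary construction a second time, placing its scales along a tree, to obtain spaces $X$ for which $X(L_q)$ lies in $L_p$ and determines a prescribed analytic set. The strategy of encoding analytic sets by branches of trees is that of \cite{FLR}, which builds on \cite{AD,LR}. The tree spaces used here, and the invariants which distinguish them, are different.

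Independent vector-valued random variables also give a result for arbitrary Banach spaces, however close to Hilbert space they may be.

\begin{theorem}\label{thm:vector}
Let $Y$ be a separable Banach space which is not isomorphic to a Hilbert space.
\begin{enumerate}
\item[(i)] If $Y$ does not have type $2$, then isomorphism between subspaces of $L_2(0,1;Y)$ is complete.
\item[(ii)] If $Y$ has type $2$, then isomorphism between quotients of $L_2(0,1;Y)$ is complete.
\end{enumerate}
Here a quotient is coded by its kernel.
\end{theorem}

For an earlier characterization of Hilbert spaces by means of subspaces and quotients of a vector-valued space, see \cite{MT}.

\section{Symmetrization in \texorpdfstring{$X(L_q)$}{X(Lq)}}

In this section $q$ and $X$ are as in Theorem~\ref{thm:symm}, and $W=X(L_q)$ is viewed as a lattice of functions on $\Gamma\times(0,1)$. Fix a standard atomless probability space $(\Omega,\Prob)$ and put
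\[
 \widetilde W=X\big(L_q(\Omega\times(0,1))\big).
\]
This space is isometric to $W$. If $\eta\in L_q(\Omega)$ and $w\in W$, then $\eta w\in\widetilde W$ has norm $\norm{\eta}_q\norm{w}_W$. By Fubini's theorem, every finite sum $F$ of such products satisfies
\begin{equation}\label{eq:fubini}
 \norm{F}_{\widetilde W}=\big\|(\E|F|^q)^{1/q}\big\|_W.
\end{equation}

Let $(\varepsilon_i)$ be independent Rademacher variables, and let $F=\sum_i\varepsilon_iw_i$ be a finite sum. The triangle inequality and the $q$-concavity of $X$ give $\norm{\E|F|}_W\leq\E\norm{F}_W\leq\norm{F}_{\widetilde W}$. Khintchine's inequality, applied pointwise, now yields the following case of a well-known estimate of Maurey (see \cite[Section~1.d]{LT}):
\begin{equation}\label{eq:square}
 \frac12\Big\|\Big(\sum_i|w_i|^2\Big)^{1/2}\Big\|_W
 \leq\E\Big\|\sum_i\varepsilon_iw_i\Big\|_W
 \leq\Big\|\Big(\sum_i|w_i|^2\Big)^{1/2}\Big\|_W.
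\end{equation}

The next lemma is a form of a classical device for producing universal bases from dense sequences, cf.\ \cite{MS,Schechtman}.

\begin{lemma}\label{lem:universal}
Let $(f_i)_{i\geq1}$ be dense in the unit sphere of $W$, and let $U$ be the completion of $c_{00}$ in the norm
\[
 \norm{a}_U=\Big\|\Big(\sum_i|a_if_i|^2\Big)^{1/2}\Big\|_W.
\]
Every Banach space with an unconditional basis which embeds into $W$ is isomorphic to a complemented subspace of $U$.
\end{lemma}
\begin{proof}
Let $(w_n)$ be a normalized unconditional basic sequence in $W$. By \eqref{eq:square}, the quantity $\norm{\sum_na_nw_n}_W$ is equivalent to $Q(a)=\|(\sum_n|a_nw_n|^2)^{1/2}\|_W$. Choose $i_1<i_2<\cdots$ with $\sum_n\norm{w_n-f_{i_n}}_W\leq1/2$. Then
\[
 \Big|Q(a)-\Big\|\sum_na_ne_{i_n}\Big\|_U\Big|\leq\frac12\max_n|a_n|\leq\frac12Q(a).
\]
Hence $(w_n)$ is equivalent to a subsequence of the unit vector basis of $U$. This basis is $1$-unconditional, so the subsequence spans a complemented subspace.
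\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symm}]
We follow the scheme of \cite{GH}. In order to treat function spaces in Section~\ref{sec:continuous} at no extra cost, we replace binomial variables by Poisson integrals, whose use in this context is classical \cite{JMST}. Set
\[
 \theta=\frac12\Big(\frac12+\frac1q\Big),\qquad
 \delta=\theta-\frac12=\frac1q-\theta,\qquad
 \rho(t)=\min\{t,1/t\},\quad t>0.
\]
For $j\in\mathbb Z\setminus\{0\}$ put $m_j=2^{Lj|j|}$. Since $\big|i|i|-j|j|\big|\geq|i|+|j|$ for $i\neq j$, we can choose the positive integer $L$ so large that
\begin{equation}\label{eq:lacunary}
 \sum_{j<0}m_j\leq1,\qquad \sum_{i\neq j}\rho(m_i/m_j)^\delta\leq\frac1{4e}.
\end{equation}

For each $j\neq0$, take a Poisson point process $\Pi_j$ on $(0,\infty)$ with intensity $m_j^{-1}\,ds$, and attach a random sign $\varepsilon_s$ to each of its points $s$. All the processes and signs are independent and are defined on $\Omega$. For an integrable simple function $g$ on $(0,\infty)$, let
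\[
 I_j(g)=\sum_{s\in\Pi_j}\varepsilon_sg(s).
\]
If $B$ has measure $t$, then $I_j(\ind_B)$ is a sum of $N$ independent signs, where $N$ is a Poisson variable with mean $t/m_j$. Hence $\E|I_j(\ind_B)|^2=t/m_j$ and $\E|I_j(\ind_B)|^q\leq\E N^{q/2}\leq t/m_j$. Using the first relation when $t\geq m_j$ and the second when $t\leq m_j$, we get
\begin{equation}\label{eq:scale}
 m_j^\theta\norm{I_j(\ind_B)}_q\leq t^\theta\rho(t/m_j)^\delta.
\end{equation}

Let $(f_i)$ and $U$ be as in Lemma~\ref{lem:universal}, and define
\begin{equation}\label{eq:S}
 Sg=\sum_{j\neq0}m_j^\theta I_j(g)f_{|j|},\qquad \norm{g}_*=\norm{Sg}_{\widetilde W}.
\end{equation}
The numbers $m_j$ are distinct powers of $2$. By \eqref{eq:scale}, the series converges absolutely in $\widetilde W$, and there is a constant $C$ such that
\begin{equation}\label{eq:fundamental}
 \norm{\ind_B}_*\leq C|B|^\theta.
\end{equation}
The joint distribution of the variables $I_j(g)$, and hence $\norm{g}_*$, depends only on the distribution of $|g|$. If $|g|\leq|h|$, then $g$ is a convex combination of simple functions of modulus $|h|$, so that $\norm{g}_*\leq\norm{h}_*$.

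\medskip
\noindent\textit{Estimates on disjoint intervals.}
Let $i$ run either through the positive or through the negative integers. Take pairwise disjoint intervals $B_i$ of length $m_i$ and set $u_i=m_i^{-\theta}\ind_{B_i}$. Separating the term $j=i$ in \eqref{eq:S}, we obtain from \eqref{eq:lacunary} and \eqref{eq:scale} that
\begin{equation}\label{eq:decomp}
 Su_i=\eta_if_{|i|}+R_i,\qquad \eta_i=I_i(\ind_{B_i}),\qquad
 \sum_i\norm{R_i}_{\widetilde W}\leq\frac1{4e}.
\end{equation}
The variables $\eta_i$ are independent, symmetric and identically distributed, with $\E\eta_i^2=1$. Moreover, $\E|\eta_i|\geq e^{-1}$, because $B_i$ contains exactly one point of $\Pi_i$ with probability $e^{-1}$. The inequalities of Jensen and Khintchine give, for all finitely supported scalar families $(c_i)$,
\[
 \frac1{2e}\Big(\sum_ic_i^2\Big)^{1/2}\leq\frac1e\,\E\Big|\sum_ic_i\varepsilon_i\Big|
 \leq\Big\|\sum_ic_i\eta_i\Big\|_q\leq\Big(\sum_ic_i^2\Big)^{1/2}.
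\]
Let $a\in c_{00}$. We apply this estimate at each point of $\Gamma\times(0,1)$ with $c_i=a_{|i|}f_{|i|}$. Together with \eqref{eq:fubini}, \eqref{eq:decomp} and the inequality $\norm{a}_\infty\leq\norm{a}_U$, it gives
\begin{equation}\label{eq:equivalence}
 \frac1{4e}\norm{a}_U\leq\Big\|\sum_ia_{|i|}u_i\Big\|_*\leq2\norm{a}_U.
\end{equation}

\medskip
\noindent\textit{The space $E$.}
Put $Z_k=S\ind_{(k-1,k]}$, $k\geq1$, and let $E$ be the closed linear span of $(Z_k)$ in $\widetilde W$. For $i>0$, take for $B_i$ successive intervals with integer endpoints. The vectors $Z_k$ all have the same norm, which is nonzero by \eqref{eq:equivalence}. By the invariance and monotonicity of $\norm{\cdot}_*$, they form a $1$-symmetric basis of $E$. This gives (i).

The vectors $Su_i$, $i>0$, are disjoint blocks of $(Z_k)$ with constant coefficients. Averaging over the permutations of each block defines a contractive projection of $E$ onto their closed span, which is isomorphic to $U$ by \eqref{eq:equivalence}. Thus (ii) follows from Lemma~\ref{lem:universal}.
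\end{proof}

\begin{corollary}\label{cor:transfer}
Let $E$ and $E'$ be associated with $X$ and $X'$ by Theorem~\ref{thm:symm}. If $X(L_q)\emb X'(L_q)$, then $E$ is isomorphic to a complemented subspace of $E'$. If, in addition, $X'(L_q)\emb X(L_q)$, then $E\simeq E'$.
\end{corollary}
\begin{proof}
The first assertion is immediate. For the second, we use Pe\l czy\'nski's decomposition method. A space with a symmetric basis is isomorphic to its square. Writing $E'\simeq E\oplus F$, we get $E'\simeq E\oplus E\oplus F\simeq E\oplus E'$. In the same way, $E\simeq E\oplus E'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the fact that $L_r$ is isometric to a subspace of $L_p$ for $1\leq p\leq r\leq2$ \cite{BDK}. In particular, it suffices to prove the theorem for $p>1$. Fix $1<p<q<2$.

From now on, $\Gamma$ is the set of all pairs $t=(u,s)$, where $u\in2^{<\omega}$ and $s\in\omega^{<\omega}$ have the same length $|t|$. We write $t\preceq\gamma$ if $\gamma$ extends $t$, and put $\Gamma_t=\{\gamma:t\preceq\gamma\}$. The initial segment of length $j$ of a sequence $\gamma$ is denoted by $\gamma|j$, with $\gamma|j=\gamma$ if $\gamma$ is shorter than $j$. A tree is a nonempty set $T\subset\Gamma$ closed under initial segments. A pair $(\alpha,\beta)\in2^\omega\times\omega^\omega$ is a branch of $T$ if all its initial segments belong to $T$. Set
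\[
 \pi(T)=\{\alpha\in2^\omega:(\alpha,\beta)\text{ is a branch of }T\text{ for some }\beta\}.
\]
For $\beta\in\omega^\omega$, define $\tau_\beta\colon\Gamma\to\Gamma$ by $\tau_\beta(u,s)=(u,s+\beta|j)$, where $j$ is the length of $s$ and the addition is coordinatewise.

\begin{lemma}[\cite{FLR,LR}]\label{lem:trees}
Let $R$ be an analytic quasi-order on $2^\omega$. There are trees $T_x$, $x\in2^\omega$, such that
\begin{enumerate}
\item[(i)] the set $\{x:\gamma\in T_x\}$ is clopen for every $\gamma\in\Gamma$;
\item[(ii)] $\pi(T_x)=\{\alpha:\alpha\,R\,x\}$;
\item[(iii)] if $x\,R\,y$, then $\tau_\beta(T_x)\subset T_y$ for some $\beta\in\omega^\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the normal form theorem of Louveau and Rosendal \cite[Theorem~2.4]{LR}, there is a tree $\Sigma$ on $2\times2\times\omega$ with the following two properties. First, $x\,R\,y$ holds exactly when $(x,y,\beta)$ is a branch of $\Sigma$ for some $\beta$. Second, $(u,v,s),(v,v',s')\in\Sigma$ implies $(u,v',s+s')\in\Sigma$. Let $T_x$ consist of the pairs $(u,s)$ with $(u,x|j,s)\in\Sigma$, where $j$ is their length. Then (i) and (ii) are clear, and (iii) holds for any $\beta$ such that $(x,y,\beta)$ is a branch of $\Sigma$.
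\end{proof}

Set
\[
 \kappa=\frac12\Big(\frac1p+\frac1q\Big),\qquad \nu=\frac1p-\kappa=\kappa-\frac1q>0.
\]
Fix a bijection $n\colon2^{<\omega}\to\{1,2,\ldots\}$ and put $m_u=2^{n(u)^2}$. Then
\begin{equation}\label{eq:gaps}
 \sup_{k\geq1}\sum_u\rho(k/m_u)^\nu<\infty,\qquad
 \lim_{|v|\to\infty}\sum_{u\neq v}\rho(m_v/m_u)^\nu=0.
\end{equation}
On a standard probability space $\Omega'$, take independent $\{0,1\}$-valued random variables $\xi_{u,\gamma}$ with $\E\xi_{u,\gamma}=1/m_u$. For $a\in c_{00}(\Gamma)$ and $t=(u,s)\in\Gamma$, define
\begin{equation}\label{eq:X}
 \norm{a}_t=m_u^\kappa\bigg(\E\Big(\sum_{\gamma\in\Gamma_t}|a_\gamma|^q\xi_{u,\gamma}\Big)^{p/q}\bigg)^{1/p},
 \qquad \norm{a}_X=\Big(\sum_{t\in\Gamma}\norm{a}_t^p\Big)^{1/p}.
\end{equation}
Only finitely many terms of the last sum are nonzero. Let $X$ be the completion of $c_{00}(\Gamma)$ in this norm. For a tree $T$, let $X_T$ be the closed span of $(e_\gamma)_{\gamma\in T}$ in $X$.

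Formula \eqref{eq:X} represents $X$ as a sublattice of $L_p(\Gamma\times\Omega';\ell_q(\Gamma))$. Since $p<q$, it follows that $X$ is $q$-concave with constant one. The same formula embeds $X(L_q)$ isometrically into $L_p(\Gamma\times\Omega';\ell_q(\Gamma;L_q))$. Therefore
\begin{equation}\label{eq:inLp}
 X(L_q)\ \text{is isometric to a subspace of}\ L_p.
\end{equation}

Let $B\subset\Gamma$ have $k\geq1$ elements, and let $t=(u,s)$. The variable $\sum_{\gamma\in B\cap\Gamma_t}\xi_{u,\gamma}$ is integer-valued and has mean at most $k/m_u$. Its moment of order $p/q$ is thus at most $\min\{k/m_u,(k/m_u)^{p/q}\}$, and
\begin{equation}\label{eq:upper}
 \norm{\ind_B}_t\leq k^\kappa\rho(k/m_u)^\nu.
\end{equation}
Since $1-(1-1/m_u)^{m_u}\geq1/2$, we also have
\begin{equation}\label{eq:lower}
 \norm{\ind_B}_t\geq\tfrac12m_u^\kappa\qquad\text{if }B\subset\Gamma_t\text{ and }k=m_u.
\end{equation}

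\begin{lemma}\label{lem:flat}
Let $(b_n)\subset c_{00}(\Gamma)$ be bounded in $X$, and suppose that $\norm{b_n}_\infty\to0$. Then $\norm{b_n}_t\to0$ for every $t\in\Gamma$.
\end{lemma}
\begin{proof}
By Jensen's inequality, $\norm{b}_{(u,s)}\leq m_u^\nu\norm{b}_{\ell_q}$. It is therefore enough to show that $\norm{b_n}_{\ell_q}\to0$.

For $c\in c_{00}(\Gamma)$, put $V=\sum_\gamma|c_\gamma|^q\xi_{u,\gamma}$ and $r=p/q$. We claim that
\begin{equation}\label{eq:moment}
 m_u^{-r}\norm{c}_{\ell_q}^p=(\E V)^r\leq2\,\E V^r+\norm{c}_\infty^p.
\end{equation}
This is clear if $\E V\leq\norm{c}_\infty^q$. Otherwise $\E V^2\leq(\E V)^2+\norm{c}_\infty^q\E V\leq2(\E V)^2$, and \eqref{eq:moment} follows from H\"older's inequality $(\E V)^{2-r}\leq(\E V^r)(\E V^2)^{1-r}$.

Fix $j\geq1$. For $u$ of length $j$, let $b_n^u$ be the restriction of $b_n$ to $\bigcup_s\Gamma_{(u,s)}$. By \eqref{eq:moment} and the subadditivity of $V\mapsto V^r$,
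\[
 \norm{b_n^u}_{\ell_q}^p\leq2m_u^{-\nu p}\sum_s\norm{b_n}_{(u,s)}^p+m_u^r\norm{b_n}_\infty^p.
\]
Let $b_n'$ be the restriction of $b_n$ to the nodes of length less than $j$. For $\gamma=(u,s)$ we have $\norm{b_n}_\gamma\geq m_u^{-\nu}|b_n(\gamma)|$. Hence $(b_n')$ is bounded in $\ell_p$, and so it tends to zero in $\ell_q$. Summing over the $2^j$ sequences $u$ of length $j$, we obtain
\[
 \limsup_n\norm{b_n}_{\ell_q}^p\leq2\max_{|u|=j}m_u^{-\nu p}\,\sup_n\norm{b_n}_X^p.
\]
The right-hand side tends to zero as $j\to\infty$.
\end{proof}

For a sequence $w=(w_n)$ in a Banach space, put
\[
 \varphi_w(k)=\sup_{|A|=k}\E\Big\|\sum_{n\in A}\varepsilon_nw_n\Big\|,\qquad k\geq1.
\]
We say that $w$ has \emph{profile} $\alpha\in2^\omega$ if $\sup_kk^{-\kappa}\varphi_w(k)<\infty$ and, for every subsequence $w'$ of $w$ and every $\alpha'\in2^\omega$,
\begin{equation}\label{eq:profile}
 \limsup_{j\to\infty}m_{\alpha'|j}^{-\kappa}\,\varphi_{w'}(m_{\alpha'|j})>0
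 \quad\Longleftrightarrow\quad\alpha'=\alpha.
\end{equation}
This property passes to subsequences and is preserved by isomorphic embeddings.

\begin{lemma}\label{lem:profile}
Let $T$ be a tree, and let $\alpha\in2^\omega$.
\begin{enumerate}
\item[(i)] If $\alpha\in\pi(T)$, then $X_T$ contains a sequence with profile $\alpha$.
\item[(ii)] If $X_T(L_q)$ contains a sequence with profile $\alpha$, then $\alpha\in\pi(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\sigma=(\alpha,\beta)$ be a branch of $T$, and put $z_n=e_{\sigma|n}$. Only the initial segments of $\sigma$ contribute to the norm of a linear combination of these vectors. By \eqref{eq:upper},
\[
 \varphi_z(k)\leq k^\kappa\sum_{j\geq0}\rho(k/m_{\alpha|j})^\nu.
\]
In view of \eqref{eq:gaps}, the ratio $k^{-\kappa}\varphi_z(k)$ is bounded, and the upper limit in \eqref{eq:profile} vanishes for $\alpha'\neq\alpha$. For $\alpha'=\alpha$ it is at least $1/2$, by \eqref{eq:lower} with $t=\sigma|j$.

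\medskip
\noindent(ii) \textit{Reduction to a disjoint sequence.}
Let $(w_n)\subset X_T(L_q)$ have profile $\alpha$, and put $a_n=(\norm{w_n(\gamma)}_q)_\gamma\in X_T$. The sequence $(a_n)$ is bounded, and we may assume that it converges coordinatewise to some $a$. The restrictions of $a$ to finite sets are bounded in $X$. As $X$ is $q$-concave, this forces $a\in X_T$. Passing to a further subsequence, we choose inductively finite sets $D_1\subset D_2\subset\cdots$ such that
\[
 \norm{a_n\ind_{D_n}-a}_X<2^{-n},\qquad \norm{a_n\ind_{\Gamma\setminus D_{n+1}}}_X<2^{-n},\qquad n\geq1.
\]
Put $b_n=a_n\ind_{D_{n+1}\setminus D_n}$. If $|A|=k$, then \eqref{eq:square} and the inequality $q<2$ give
\[
 \E\Big\|\sum_{n\in A}\varepsilon_nw_n\ind_{D_n}\Big\|
 \leq\Big\|\Big(\sum_{n\in A}(a_n\ind_{D_n})^q\Big)^{1/q}\Big\|_X
 \leq k^{1/q}\norm{a}_X+1.
\]
Consequently,
\[
 \bigg|\,\E\Big\|\sum_{n\in A}\varepsilon_nw_n\Big\|-\Big\|\sum_{n\in A}b_n\Big\|_X\bigg|\leq k^{1/q}\norm{a}_X+2.
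\]
Since $1/q<\kappa$, the disjoint sequence $(b_n)\subset c_{00}(T)$ also has profile $\alpha$. In particular, it is bounded and has no absolutely summable subsequence. After discarding finitely many terms, we have $\inf_n\norm{b_n}_X>0$.

\medskip
\noindent\textit{Construction of a branch.}
We first observe that no subsequence of $(b_n)$ can satisfy
\begin{equation}\label{eq:escape}
 \sum_{t\in H_n}\norm{b_n}_t^p\geq c>0\qquad\text{with pairwise disjoint sets }H_n\subset\Gamma.
\end{equation}
Indeed, each seminorm $\norm{\cdot}_t$ is monotone, so a sum of $k$ terms of such a subsequence would have norm at least $(ck)^{1/p}$, whereas $\kappa<1/p$.

If $\norm{b_n}_\infty\to0$, then Lemma~\ref{lem:flat} and a gliding hump argument produce a subsequence satisfying \eqref{eq:escape}. We may therefore assume that $b_n(\gamma_n)\geq c>0$ for some nodes $\gamma_n\in T$. These nodes are distinct. For every $j$, we have
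\[
 \norm{b_n}_{\gamma_n|j}\geq c\min_{|u|\leq j}m_u^{-\nu}.
\]
Since \eqref{eq:escape} is excluded, the set $\{\gamma_n|j:n\geq1\}$ is finite.

Hence the nodes which are extended by infinitely many $\gamma_n$ form a subtree of $T$ whose levels are finite and nonempty. By K\"onig's lemma, this subtree has a branch $(\alpha',\beta')$. It follows from \eqref{eq:lower} that
\[
 \varphi_b(m_{\alpha'|j})\geq\frac c2\,m_{\alpha'|j}^\kappa,\qquad j\geq0.
\]
By \eqref{eq:profile}, $\alpha'=\alpha$. Thus $\alpha\in\pi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_x$ be the trees of Lemma~\ref{lem:trees}, and put $W_x=X_{T_x}(L_q)\subset W=X(L_q)$. Choose a dense sequence $(g_i)$ in $W$ such that no $g_i$ vanishes at the root of $\Gamma$. The vectors
\[
 f_i^x=g_i\ind_{T_x}/\norm{g_i\ind_{T_x}}_W,\qquad i\geq1,
\]
are dense in the unit sphere of $W_x$ and depend continuously on $x$. Carry out the proof of Theorem~\ref{thm:symm} for $X_{T_x}$ with these vectors. We obtain a subspace $E_x$ of $\widetilde W$ with a $1$-symmetric basis $(Z_k^x)$. By \eqref{eq:inLp}, we may regard $\widetilde W$ as a subspace of $L_p$. In particular, $E_x$ is uniformly convex.

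The series \eqref{eq:S} converges uniformly in $x$, so each $Z_k^x$ is continuous in $x$. Hence $\{x:E_x\cap O\neq\emptyset\}$ is open whenever $O\subset L_p$ is open, and $x\mapsto E_x$ is Borel.

The mapping $\tau_\beta$ is injective and does not change the first component of a node. It takes the initial segments of $\gamma$ onto those of $\tau_\beta(\gamma)$. By \eqref{eq:X}, the assignment $e_\gamma\mapsto e_{\tau_\beta(\gamma)}$ is thus an isometry of $X$ into itself. If $x\,R\,y$, we conclude from Lemma~\ref{lem:trees}(iii) that $W_x\emb W_y$. Assertions (i) and (ii) now follow from Corollary~\ref{cor:transfer}.

A separable Banach space which admits a bi-Lipschitz embedding into a reflexive space embeds into it linearly \cite{HM}. Under the hypothesis of (iii), we therefore have
\[
 X_{T_x}\emb E_x\emb E_y\emb W_y,
\]
where the first and the last embeddings come from Theorem~\ref{thm:symm}. Since $R$ is reflexive, $x\in\pi(T_x)$. By Lemma~\ref{lem:profile}(i), the space $W_y$ contains a sequence with profile $x$. By Lemma~\ref{lem:profile}(ii), $x\in\pi(T_y)$, that is, $x\,R\,y$.

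Finally, every analytic equivalence relation is Borel reducible to one on $2^\omega$. Taking the latter for $R$ proves the last assertion of the theorem.
\end{proof}

\begin{remark}
The restriction $p<2$ in Theorem~\ref{thm:main} is necessary. For $p\geq2$, every symmetric basic sequence in $L_p$ is equivalent to the basis of $\ell_p$ or $\ell_2$ \cite{KP}. We do not determine the complexity of isomorphism between arbitrary subspaces of $L_p$ for $p>2$, or between subspaces of $\ell_p$.
\end{remark}

\section{A counterpart for function spaces}\label{sec:continuous}

The negative indices in \eqref{eq:S} allow us to pass from sequence spaces to function spaces.

\begin{corollary}\label{cor:continuous}
Let $1\leq p<2$. The spaces $E_x$ in Theorem~\ref{thm:main} can be chosen so that $E_x\simeq G_x$, where $x\mapsto G_x\in\SB(L_p)$ is Borel and each $G_x$ is isometric to a rearrangement invariant function space on $(0,1)$. In particular, every analytic equivalence relation is Borel reducible to isomorphism between such spaces.
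\end{corollary}
\begin{proof}
As before, we may assume that $p>1$. Consider the norm $\norm{\cdot}_*$ defined by \eqref{eq:S} with $f_i=f_i^x$, and let $G_x$ be the completion of the simple functions on $(0,1)$ in this norm. The mapping $S$ identifies $G_x$ with a subspace of $\widetilde W_x\subset L_p$. This subspace is spanned by the images of the indicators of dyadic intervals, so it is a Borel function of $x$ for the same reason as $E_x$.

By \eqref{eq:fundamental}, the cyclic translates of a simple function within an interval depend continuously on the translation. Averaging them, we see that the operator which replaces a function by its means on finitely many disjoint intervals, and by zero elsewhere, is a contraction. In particular, the dyadic conditional expectations are contractions converging strongly to the identity. Hence $G_x$ is continuously included in $L_1$, and it is a separable rearrangement invariant function space (cf.\ \cite[Section~2.a]{LT}).

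By \eqref{eq:lacunary}, the intervals $B_i$, $i<0$, can be placed inside $(0,1)$. Averaging over them projects $G_x$ onto the closed span of $(u_i)_{i<0}$. By \eqref{eq:equivalence} and Lemma~\ref{lem:universal}, it follows that $E_x$ is isomorphic to a complemented subspace of $G_x$.

On the other hand, $G_x$ is uniformly convex. Its Boyd indices are therefore nontrivial, and the Haar system is an unconditional basis of $G_x$ (see \cite[Section~2.b and Theorem~2.c.6]{LT}). Since $G_x\emb W_x$, Theorem~\ref{thm:symm}(ii) shows that $G_x$ is isomorphic to a complemented subspace of $E_x$. Both spaces are isomorphic to their squares, and we obtain $G_x\simeq E_x$ as in Corollary~\ref{cor:transfer}.
\end{proof}

\section{Proof of Theorem~\ref{thm:vector}}

For a general space $Y$, there is no gap between two exponents $p<q$ to work with. We use instead symmetric norms generated by $Y$-valued random variables which are small on sparse vectors and Hilbertian on flat ones. Their existence reflects the classical connection between type $2$ and the central limit theorem \cite{HP}. In this section, $\norm{\cdot}_1$ and $\norm{\cdot}_2$ are the norms of $\ell_1(\Gamma)$ and $\ell_2(\Gamma)$.

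\begin{lemma}\label{lem:step}
Suppose that $Y$ does not have type $2$, and let $\epsilon>0$. There exist $\eta>0$ and a $1$-symmetric norm $N$ on $c_{00}(\Gamma)$ such that
\begin{enumerate}
\item[(i)] $(c_{00}(\Gamma),N)$ is isometric to a subspace of $L_2(0,1;F)$ for some finite-dimensional $F\subset Y$;
\item[(ii)] $N(a)\leq\min\{\norm{a}_2,\epsilon\norm{a}_1\}$;
\item[(iii)] $N(a)\geq\frac14\norm{a}_2$ whenever $\norm{a}_\infty\leq\eta\norm{a}_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite-dimensional subspace $F$ whose type $2$ constant $K$ exceeds $1/\epsilon$. There are nonzero $y_1,\ldots,y_n\in F$ with $\sum_i\norm{y_i}^2=1$ and $\E\norm{\sum_i\varepsilon_iy_i}^2\geq K^2/4$. Let $Z_\gamma$, $\gamma\in\Gamma$, be independent random vectors taking each of the values $\pm y_i/\norm{y_i}$ with probability $\norm{y_i}^2/2$. Define
\[
 N(a)=K^{-1}\Big(\E\Big\|\sum_\gamma a_\gamma Z_\gamma\Big\|^2\Big)^{1/2}.
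\]
Then (i) is clear, and (ii) follows from the type $2$ inequality and the triangle inequality.

If $\norm{a}_2=1$ and $\norm{a}_\infty\to0$, then the central limit theorem shows that $\sum_\gamma a_\gamma Z_\gamma$ converges in distribution to $\sum_ig_iy_i$, where the $g_i$ are independent standard Gaussian variables. By Jensen's inequality, $\E\norm{\sum_ig_iy_i}^2\geq(\E|g_1|)^2K^2/4$. Hence $\liminf N(a)\geq\E|g_1|/2>1/4$, which proves (iii).
\end{proof}

Suppose that $Y$ does not have type $2$. Put $N_0=\norm{\cdot}_2$ and $\eta_0=k_0=1$. Given $\eta_i$ and $k_i$, obtain $N_{i+1}$ and $\eta_{i+1}$ from Lemma~\ref{lem:step} with
\[
 \epsilon=\epsilon_{i+1}=64^{-i}\eta_i/k_i.
\]
We may assume that $\eta_{i+1}\leq1$. Then choose an integer $k_{i+1}\geq\max\{k_i,\eta_{i+1}^{-2}\}$.

For $v\in2^{<\omega}$, choose integers $j_v\geq2|v|$ such that the intervals $J_v=[j_v-|v|,j_v+|v|]$ are pairwise disjoint. For $u\in2^{<\omega}$ of length $i$, set
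\[
 \lambda_u=
 \begin{cases}
 4^i\,2^{|i-j_v|-|v|}&\text{if }i\in J_v\text{ and }u\text{ does not extend }v,\\
 4^i&\text{otherwise.}
 \end{cases}
\]
For $t=(u,s)$, write $\lambda_t=\lambda_u$. The two expressions agree at the endpoints of $J_v$. Thus $\lambda_t\leq4^{|t|}$, and $\lambda_{t'}\leq8\lambda_t$ for every immediate successor $t'$ of $t$. Let $V$ be the completion of $c_{00}(\Gamma)$ in the norm given by
\[
 [a]_t=\lambda_tN_{|t|}(a\ind_{\Gamma_t}),\qquad \norm{a}_V=\Big(\sum_{t\in\Gamma}[a]_t^2\Big)^{1/2}.
\]
The space $V$ embeds isometrically into $L_2(0,1;Y)$. It is reflexive, being a subspace of an $\ell_2$-sum of reflexive spaces. We have $\norm{a}_2\leq\norm{a}_V$, and the $1$-unconditional basis $(e_\gamma)$ is bounded because $\sum_i16^i\epsilon_i^2<\infty$. For $T\subset\Gamma$, let $V_T$ be the closed span of $(e_\gamma)_{\gamma\in T}$.

\begin{lemma}\label{lem:hilbert}
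If $T'$ and $T$ are trees and $V_{T'}\emb V_T$, then $\pi(T')\subset\pi(T)$.
\end{lemma}
\begin{proof}
Suppose that $\sigma=(\alpha,\beta)$ is a branch of $T'$ and that $\alpha\notin\pi(T)$. For $l\geq1$, we write $v=\alpha|l$, $j=j_v$ and $k=k_j$. Then $\lambda_{\sigma|j}=4^j$. By Lemma~\ref{lem:step}(iii), a sum of $k$ distinct vectors $e_{\sigma|n}$ with $n\geq j$ has norm at least $4^{j-1}\sqrt k$.

The images of the vectors $e_{\sigma|n}$ in $V_T$ form a weakly null sequence. Passing to a subsequence and making a summable perturbation, we obtain $c>0$ and a bounded disjoint sequence $(b_n)\subset c_{00}(T)$ such that, for every $l$,
\begin{equation}\label{eq:large}
 \Big\|\sum_{n\in A}b_n\Big\|_V\geq c\,4^j\sqrt k-1\qquad\text{if }|A|=k\text{ and }\min A\geq j.
\end{equation}
We may assume that $\mu(t)=\lim_n\norm{b_n\ind_{\Gamma_t}}_2^2$ exists for every $t$. By Fatou's lemma, the sum of $\mu$ over the immediate successors of $t$ is at most $\mu(t)$. Below, $C$ denotes constants independent of $l$.

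\medskip
\noindent\textit{Estimate of the levels $|t|>j$.}
Let $|A|=k$ and $b=\sum_{n\in A}b_n$. Fix $t$ of length $i\geq j$. Write $h_n=b_n\ind_{\Gamma_t}=h_n'+h_n''$, where $h_n'$ retains the coordinates of modulus greater than $8^{-i}\eta_i\norm{h_n}_2$. Then
\[
 \norm{h_n'}_1\leq8^i\eta_i^{-1}\norm{h_n}_2,\qquad
 \norm{h_n''}_2\leq4N_i(h_n)+8^{-i}\norm{h_n}_2.
\]
For the second inequality, note that either Lemma~\ref{lem:step}(iii) applies to $h_n''$, or $\norm{h_n''}_2<\eta_i^{-1}\norm{h_n''}_\infty$. Let $t'$ run through the immediate successors of $t$. Using Lemma~\ref{lem:step}(ii) and $k\leq k_i$, we get
\begin{align*}
 \Big(\sum_{t'}N_{i+1}(b\ind_{\Gamma_{t'}})^2\Big)^{1/2}
 &\leq\epsilon_{i+1}\sum_{n\in A}\norm{h_n'}_1+\Big(\sum_{n\in A}\norm{h_n''}_2^2\Big)^{1/2}\\
 &\leq2\cdot8^{-i}\Big(\sum_{n\in A}\norm{h_n}_2^2\Big)^{1/2}+4\Big(\sum_{n\in A}N_i(h_n)^2\Big)^{1/2}.
\end{align*}
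Multiply by $8\lambda_t$, square, and sum over all $t$ with $|t|\geq j$. Since $\lambda_t\leq4^{|t|}$, this yields
\begin{equation}\label{eq:high}
 \sum_{|t|>j}[b]_t^2\leq C\sum_{n\in A}\norm{b_n}_V^2\leq Ck.
\end{equation}

\medskip
\noindent\textit{Estimate of the levels $|t|\leq j$.}
Put $M_l=\sum_{|t|\leq j}\lambda_t^2\mu(t)$, and let $H_n$ be the finite set of nodes $t$ with $|t|\leq j$ and $b_n\ind_{\Gamma_t}\neq0$. Choose inductively $j\leq n_1<\cdots<n_k$ such that
\[
 \sum_{t\in H_{n_1}\cup\cdots\cup H_{n_{r-1}}}\lambda_t^2\norm{b_{n_r}\ind_{\Gamma_t}}_2^2\leq M_l+1,\qquad 2\leq r\leq k,
\]
and let $b=\sum_{r=1}^kb_{n_r}$. If $r(t)$ is the least $r$ with $t\in H_{n_r}$, then
\[
 [b]_t^2\leq2[b_{n_{r(t)}}]_t^2+2\sum_{r>r(t)}\lambda_t^2\norm{b_{n_r}\ind_{\Gamma_t}}_2^2.
\]
Summing over $t$ and adding \eqref{eq:high}, we obtain $\norm{b}_V^2\leq Ck(1+M_l)$. To contradict \eqref{eq:large}, it remains to show that $16^{-j}M_l\to0$ as $l\to\infty$.

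\medskip
\noindent\textit{Estimate of $M_l$.}
Consider the nodes $t$ whose first component is an initial segment of $\alpha$. For such $t$ and $l\geq|t|$, let $\mu_l(t)$ be the sum of $\mu$ over the extensions of $t$ of the form $(\alpha|l,s)$. As $l\to\infty$, it decreases to a limit $\mu_\infty(t)\leq\mu(t)$. By dominated convergence, $\mu_\infty(t)$ equals the sum of $\mu_\infty$ over the immediate successors of $t$ of the same kind. If $\mu_\infty(\emptyset)$ were positive, there would be a branch $(\alpha,\beta')$ along which $\mu$ is positive. This is impossible, since $\mu$ vanishes outside $T$ and $\alpha\notin\pi(T)$. Hence $\mu_l(\emptyset)\to0$.

The levels $i<j-l$ contribute at most $16^{j-l}\mu(\emptyset)$ to $M_l$. Now let $j-l\leq i\leq j$, so that $i\geq l$. The nodes $(u,s)$ of length $i$ for which $u$ extends $v$ have $\lambda_u=4^i$, and the sum of $\mu$ over them is at most $\mu_l(\emptyset)$. All other nodes of length $i$ have $\lambda_u=2^{i+j-l}$. Therefore
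\[
 16^{-j}M_l\leq2\mu_l(\emptyset)+3\cdot4^{-l}\mu(\emptyset)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $R$ be an analytic equivalence relation on $2^\omega$, and let $T_x$ be the trees of Lemma~\ref{lem:trees}.

(i) The mapping $x\mapsto V_{T_x}$ into $\SB(L_2(0,1;Y))$ is Borel by Lemma~\ref{lem:trees}(i). If $V_{T_x}\simeq V_{T_y}$, then $x\in\pi(T_x)\subset\pi(T_y)$ by Lemma~\ref{lem:hilbert}, so that $x\,R\,y$.

Conversely, if $x\,R\,y$, there are injections $\tau_\beta\colon T_x\to T_y$ and $\tau_{\beta'}\colon T_y\to T_x$. As in Section~\ref{sec:main}, they induce isometries of $V$ into itself. The Cantor--Bernstein argument provides sets $A\subset T_x$ and $B\subset T_y$ with $T_x=A\sqcup\tau_{\beta'}(B)$ and $T_y=\tau_\beta(A)\sqcup B$. Hence $V_{T_x}\simeq V_A\oplus V_B\simeq V_{T_y}$.

(ii) By Kwapie\'n's theorem \cite{Kwapien}, $Y$ does not have cotype $2$, so $Y^*$ does not have type $2$. The construction of $V$ did not use separability. Applied to $Y^*$, it gives subspaces
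\[
 V_{T_x}\subset L_2(0,1;Y^*)\subset L_2(0,1;Y)^*.
\]
They are reflexive, and hence weak$^*$ closed. Let $K_x\subset L_2(0,1;Y)$ be the preannihilator of $V_{T_x}$. Then $L_2(0,1;Y)/K_x$ is isometric to $V_{T_x}^*$, so the quotients corresponding to $x$ and $y$ are isomorphic exactly when $x\,R\,y$. For fixed $f$, the distance from $f$ to $K_x$ is the supremum of $|\langle f,a\rangle|$ over the rational vectors $a\in c_{00}(T_x)$ with $\norm{a}_V\leq1$. This is a Borel function of $x$, and therefore $x\mapsto K_x$ is Borel.
\end{proof}

\end{document}
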